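\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{The Number of Migrations in Load Balancing\\ under Restricted Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In load balancing under restricted assignment, unit jobs arrive and depart, each job may use only its eligible machines, and a running job may be migrated. We study how many migrations are needed to keep the load within a constant factor of the optimum. Without departures, a constant number per job is known to suffice. With departures, the best published bound is logarithmic, and it has been open whether a constant suffices. We show that it does not: on instances with $n$ jobs, $\Omega(\log\log\log n)$ migrations per job can be necessary, even if the whole input is known in advance. Hence no online algorithm has both constant competitive ratio and constant amortized recourse. We also give a polynomial-time offline algorithm that nearly matches this bound, with $(\log\log\log n)^{1+o(1)}$ migrations per job. For load $\Delta$ times the optimum, the offline answer is $\Theta(\log\log\log n/\log\Delta)$ over a wide range of $\Delta$.
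\end{abstract}

\tableofcontents

\section{Introduction}

An instance of load balancing under \emph{restricted assignment} consists of machines and $n$ unit jobs. Job $j$ is \emph{active} during an interval of time, its \emph{window}, and has a set $\Gamma(j)$ of eligible machines. A schedule keeps every active job on an eligible machine. Its \emph{load} is the largest number of jobs that ever share a machine, and a \emph{migration} occurs whenever an active job changes machine. Let $\alpha$ be the least load achievable with unlimited migration. In the online, or \emph{fully dynamic}, version, arrivals and departures are revealed as they happen, and the number of migrations per job is called the \emph{amortized recourse}. This paper asks how many migrations per job are needed for load $\Delta\alpha$, in particular when $\Delta$ is a constant.

There are three reasons to ask this question.
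\begin{enumerate}[label=(\arabic*)]
\item If jobs never depart, a constant competitive ratio and constant amortized recourse can be achieved together \cite{GKS}. With departures, the classical algorithms make one of the two constant and the other logarithmic \cite{PW,We}. Whether both can be constant has remained open. To our knowledge, no superconstant lower bound for unit jobs has been published.
\item If every job has two eligible machines, the problem is dynamic edge orientation. There the logarithmic bound of Brodal and Fagerberg \cite{BF} has just been improved three times \cite{HW,LL,IL}. It is natural to ask how far such improvements can extend to arbitrary eligible sets.
\item The two ends of the offline trade-off are known. Unlimited migration gives load $\alpha$. Karakostas and Kolliopoulos \cite{KK} show that, for $\alpha=1$, load $\lfloor\log n\rfloor+1$ is possible with no migration at all, which is tight up to a constant factor \cite{MZ,KK}. They do not count migrations, so their results leave open what a few migrations per job can achieve.
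\end{enumerate}

\subsection{Results and techniques}

Throughout, logarithms are binary, $n\ge2^{16}$, and
\[
\Lambda=\log\log\log n .
\]

\begin{theorem}[Upper bound]\label{thm:upper}
There is a deterministic polynomial-time offline algorithm that computes, for every instance with $n$ jobs,
\begin{enumerate}[label=(\alph*),nosep]
\item a schedule of load $O(\alpha)$ with $O(\Lambda\log^2\Lambda)$ migrations per job;
\item for any given $\Delta\ge\Lambda^3$, a schedule of load $O(\Delta\alpha)$ with $O(1+\Lambda/\log\Delta)$ migrations per job.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There is a constant $\gamma>0$ with the following property. For all integers $n$ and $\Delta\ge1$ with $\log(2\Delta)\le\gamma\Lambda$, there is an instance with at most $n$ jobs, at most $n$ machines and $\alpha=1$ on which every schedule of load at most $\Delta$ makes at least
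\[
\frac{\gamma\,\Lambda}{\log(2\Delta)}
\]
migrations per job. Every job of the instance has $O(\Lambda/\log(2\Delta))$ eligible machines.
\end{theorem}

\begin{corollary}[Online algorithms]\label{cor:online}
Every fully dynamic algorithm with constant competitive ratio, deterministic or randomized, has amortized recourse $\Omega(\log\log\log n)$. Every one with constant amortized recourse has competitive ratio $(\log\log n)^{\Omega(1)}$.
\end{corollary}

\begin{corollary}[The offline trade-off]\label{cor:tradeoff}
The worst-case number of migrations per job needed for load $\Delta\alpha$ is $\Lambda^{1+o(1)}$ for every sufficiently large constant $\Delta$. For suitable constants $c_1,c_2>0$, it is $\Theta(\Lambda/\log\Delta)$ whenever $c_1\Lambda^3\le\Delta\le(\log\log n)^{c_2}$.
\end{corollary}

Corollary~\ref{cor:online} answers the question in (1) negatively. The algorithm of Theorem~\ref{thm:upper} is offline, and we do not give an online algorithm that matches the lower bound.

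\paragraph{Techniques.}
Our starting point is the common-witness argument of \cite{KK}: all jobs that are active at a common time are controlled by a single matching. For rigid jobs, which are our unit jobs, that paper takes its witnesses from a tree of separators and pays one unit of load for each level of the tree. We instead let every machine choose its own witnesses.

The algorithm \emph{visits} a machine when the machine has filled up, and a job migrates only after all of its machines have been visited. In the analysis, each machine turns its visit times into a weighted set of witness times, of total weight proportional to the number of its visits. We arrange that if a job migrates often, then all of its machines have witnesses in common inside its window. The matchings at these times bound the number of migrations in terms of the number of visits.

To find common witnesses, we measure distances from a base point on a geometric grid, as \cite{KK} do around a separator. This replaces $T$ time steps by $\log T$ levels, and different base points give different paths of a forest. A second application leaves $\log\log T$ scales. At this point an obstacle appears. Many paths of the forest share a segment, so a machine cannot tell where the history of a job began. A witness must therefore be recognizable from the visits on one side of it. We construct such \emph{one-sided rules} at a cost that is nearly logarithmic in the number of scales, which gives the third logarithm.

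The lower bound turns this obstacle into an instance. Time is the preorder of a tree, and a machine is visited along a stem and along many branches below it. The visits on the stem are almost free, since the branches share them. The visits on a branch are shared by many jobs, which need the machine at different times.

Two further ingredients are borrowed. Passing from points to the heights of their common dyadic ancestors is the stepping-up device of Ramsey theory \cite{EHR}, which also underlies algorithms for the private interior point problem \cite{BNSV}. Our visits and phases adapt the resets of \cite{BF} and the phases of marking algorithms for paging \cite{FKLMSY}.

\subsection{Related work}

\paragraph{Online algorithms.}
Without migration, the competitive ratio on $m$ machines is $\Theta(\log m)$ if jobs never depart \cite{ANR}, and $\Omega(\sqrt m)$ if they do \cite{ABK}. Phillips and Westbrook \cite{PW} obtain a logarithmic ratio with constant amortized recourse under departures, and Westbrook \cite{We} obtains a constant ratio with logarithmic recourse. Gupta, Kumar and Stein \cite{GKS} make both constant for arrivals only. Krishnaswamy, Li and Suriyanarayana \cite{KLS} study unrelated machines with recourse. Their lower bound under departures uses jobs of very different sizes, and does not apply to unit jobs.

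\paragraph{Two eligible machines.}
Brodal and Fagerberg \cite{BF} maintain out-degree $O(\alpha)$ in a dynamic graph of arboricity $\alpha$ with $O(\log n)$ amortized flips. They also show that in this case an online algorithm is within constant factors of the offline optimum. Hiken and Wein \cite{HW} recently obtained $O(\alpha\log\log n)$ flips. This was improved to $O(\log\log n)$ in \cite{LL} and to an iterated-logarithmic bound in \cite{IL}. The introduction of \cite{IL} notes that no known lower bound excludes constant out-degree with constant amortized cost.

\paragraph{Offline bounds without migration.}
Megow and Zondervan \cite{MZ} and Karakostas and Kolliopoulos \cite{KK} ask how many copies of each machine make migration unnecessary. For rigid jobs this is our problem with zero migrations, and the answer is logarithmic. By Theorem~\ref{thm:upper}(b), allowing $O(1/\varepsilon)$ migrations per job reduces it to $O((\log\log n)^\varepsilon)$.

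\subsection{Organization of the paper}

Section~\ref{sec:model} fixes the model and notation. Section~\ref{sec:shells} introduces the geometric grid, and Section~\ref{sec:rules} constructs one-sided rules. Section~\ref{sec:witness} combines the two into common witnesses. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and the corollaries, and can be read independently of Sections~\ref{sec:shells}--\ref{sec:alg}. Section~\ref{sec:conclusion} lists open problems.

\section{Model}\label{sec:model}

Time is discrete, and all intervals are intervals of integers.

\begin{definition}[Instances and schedules]
Every job $j$ has a finite interval of time steps, its window, and a nonempty set $\Gamma(j)$ of machines. A \emph{schedule} assigns $j$ to a machine of $\Gamma(j)$ at every step of its window. Its \emph{load} is the maximum, over machines and steps, of the number of jobs assigned. A \emph{migration} is a pair of consecutive steps at which a job has different machines. The number of migrations \emph{per job} is their total number divided by the number of jobs.
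\end{definition}

The only property of $\alpha$ that we use is that, at every step, the active jobs can be assigned with at most $\alpha$ jobs on each machine.

\begin{definition}[Masses and chains]
\leavevmode
\begin{enumerate}[nosep]
\item A \emph{mass function} $\mu$ assigns nonnegative integers to finitely many integers. We write $\mu(X)$ for its sum over $X$, and $\|\mu\|$ for its total. The notation $\|\cdot\|$ is also used for nonnegative real functions.
\item A \emph{$k$-chain} is a sequence $Z=(z_0,\dots,z_k)$ of integers with $0\le z_0\le\dots\le z_k$. Its \emph{span} is $[z_0,z_k]$.
\item We say that $\mu$ \emph{meets $Z$ inside} an interval $V$ if $\mu([z_a,z_b])\ge b-a$ whenever $a<b$ and $[z_a,z_b]\subseteq V$. If this holds for $V=\mathbb Z$, then $\mu$ \emph{meets} $Z$.
\end{enumerate}
\end{definition}

In the application, $\mu$ records the visits of a machine, and $Z$ records migrations of a job that is eligible on it.

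\section{Shells}\label{sec:shells}

This section replaces a chain by the chain of its distances from a base point, measured on a geometric grid. It also organizes the corresponding masses into a forest.

A \emph{block} of \emph{height} $h$ is an interval $[a2^h,(a+1)2^h)$ with $a\ge0$ an integer. Let $\delta(x,y)$ be the height of the smallest block that contains $x$ and $y$. For $x\le y\le z$ we have $\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}$, and the two terms are equal only if $x=z$.

The \emph{$h$-shell} of a point $z$ is $\{x\ge z:\delta(z,x)=h\}$. Let $\varphi_z(h)$ be the least $x\ge z$ with $\delta(z,x)\ge h$. For $h\ge1$, both depend only on the block of height $h-1$ that contains $z$. Hence
\begin{equation}\label{eq:same}
\delta(z,z')<h\quad\Longrightarrow\quad z\text{ and }z'\text{ have the same $h$-shell, and }\varphi_z(h)=\varphi_{z'}(h).
\end{equation}
These notions look to the \emph{right}. Their \emph{left} versions are obtained by reflecting a block that contains all points under consideration, which preserves $\delta$. We state definitions and lemmas for the right direction only.

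\begin{definition}[Derived chain]
A $4c$-chain $Z$ is \emph{flat} if $z_c=z_{3c}$. Otherwise $\delta(z_c,z_{2c})\ne\delta(z_{2c},z_{3c})$. We say that $Z$ \emph{points right} if the first number is smaller, and \emph{points left} otherwise. If $Z$ points right, its \emph{base} is $[z_c,z_{2c}]$, and its \emph{derived chain} is the $c$-chain $Z'=(h_0,\dots,h_c)$ with $h_i=\delta(z_{2c},z_{3c+i})$.
\end{definition}

\begin{lemma}[Independence of the base point]\label{lem:derived}
Let $Z$ point right, and let $z$ lie in its base.
\begin{enumerate}[label=(\alph*),nosep]
\item $\delta(z,z_{2c})<h_0$. For $h$ in the span of $Z'$, the $h$-shell of $z$ and the point $\varphi_z(h)$ do not depend on $z$, and $z_{2c}<\varphi_z(h)\le z_{4c}$.
\item For $a<b$, the shells of $z$ with indices in $[h_a,h_b]$ cover $[z_{3c+a},z_{3c+b}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\delta(z,z_{2c})\le\delta(z_c,z_{2c})<h_0$, so by \eqref{eq:same} we may assume $z=z_{2c}$. The bounds on $\varphi_z(h)$ follow from $1\le h\le\delta(z_{2c},z_{4c})$. Part (b) holds because $\delta(z_{2c},x)$ is nondecreasing for $x\ge z_{2c}$.
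\end{proof}

\begin{definition}[The shell forest]
Let $\mu$ be a mass function on $[0,2^L)$, and let $c\ge1$ be an integer, the \emph{threshold}.
\begin{enumerate}[nosep]
\item \emph{Net points.} List the points in increasing order, each $x$ repeated $\mu(x)$ times. The points at positions $c,2c,\dots$ of the list are the \emph{net points}.
\item \emph{Nodes.} The nodes of \emph{level} $h\in[0,L]$ are the pairs $(z,h)$ with $z$ a net point, where $(z,h)$ and $(z',h)$ are identified if $\delta(z,z')<h$. For $h<L$, the parent of $(z,h)$ is $(z,h+1)$. The \emph{path of $z$} consists of the nodes $(z,0),\dots,(z,L)$.
\item \emph{Masses.} The mass of $(z,h)$ is the minimum of $c$ and the $\mu$-mass of the $h$-shell of $z$. It is well defined by \eqref{eq:same}.
\item \emph{Branches.} Delete the edges from every node with two children to its children. The remaining components are the \emph{branches}.
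\end{enumerate}
\end{definition}

Branches are vertical paths, and the path of a net point contains every branch that it meets.

\begin{lemma}[Properties of the shell forest]\label{lem:forest}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item The total mass of the nodes is at most $3\|\mu\|$.
\item There are at most $2\|\mu\|/c$ branches.
\item Let $Z$ be a $4c$-chain that points right, and let $w$ be a block of height $h$ that contains its base. If $\mu$ meets $Z$ inside $w$, then the base contains a net point $z$. The masses on the path of $z$, as a function of the level, meet $Z'$ inside $(-\infty,h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at most $\|\mu\|/c$ net points, so level $0$ has mass at most $\|\mu\|$. The nonempty shells of the other nodes are distinct blocks, each of which has a sibling that contains a net point. Those that contain no net point are maximal blocks with this property, so they are disjoint and contribute at most $\|\mu\|$. For each of the others, the block and its sibling both contain net points. There are fewer such pairs than net points, and each contributes at most $c$.

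(b) The lowest node of a branch is a leaf or has two children, and there are at most $\|\mu\|/c$ leaves.

(c) The base has mass at least $c$, so it contains a net point $z$. If $a<b$ and $h_b\le h$, then $[z_{3c+a},z_{3c+b}]\subseteq w$, so this interval has mass at least $b-a$. By Lemma~\ref{lem:derived}(b), so do the shells of $z$ with indices in $[h_a,h_b]$. Truncating masses at $c$ preserves this bound, since $b-a\le c$.
\end{proof}

\section{One-sided rules}\label{sec:rules}

This section constructs the rules that will be applied to the $O(\log\log n)$ scales. A rule gives weight to intervals. The left end of an interval will become a witness, and the mass inside the interval pays for it.

\begin{definition}[Rules]
Suppose that every $k$-chain $Z$ in $[0,N)$ assigns weights $\omega_Z(V)\ge0$ to finitely many intervals $V$. Put
\[
\omega^*(V)=\max_Z\omega_Z(V),\qquad
\omega_\mu(V)=\max\{\omega_Z(V):\ \mu\text{ meets }Z\text{ inside }V\},
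\]
where an empty maximum is $0$. The assignment is a \emph{$(k,C)$-rule} for $[0,N)$, with $C\ge1$, if the following hold.
\begin{enumerate}[label=(R\arabic*),nosep]
\item $\sum_V\omega_Z(V)\ge k$ for every $Z$, and $\min V$ lies in the span of $Z$ whenever $\omega_Z(V)>0$.
\item $\sum_V\omega_\mu(V)\le C\|\mu\|$ for every mass function $\mu$.
\item $\sum_{V\ni x}\omega^*(V)\le Ck$ for every point $x$.
\end{enumerate}
\end{definition}

Note that $\omega_\mu(V)$ depends only on the restriction of $\mu$ to $V$. A rule for $[0,N)$ is also a rule for every shorter initial interval.

\begin{lemma}[Two direct rules]\label{lem:direct}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item There is a $(2N,2)$-rule for $[0,N)$.
\item For integers $B\ge2$ and $s\ge1$, there is an $(s+1,\,s(s+1)B^2)$-rule for $[0,B^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\omega_Z(\{x\})$ be twice the number of indices $i$ with $z_{i-1}=z_i=x$. Fewer than $N$ indices have $z_{i-1}<z_i$, which gives (R1). Moreover $\omega_\mu(\{x\})\le2\mu(x)$ and $\omega^*(\{x\})\le2k$.

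(b) Call $[t,t+B^{d+2})$ \emph{aligned} if $0\le d<s$ and $B^d$ divides $t$. A point lies in at most $sB^2$ aligned intervals. We find an aligned interval $V$ that starts in the span of $Z$ and contains some $[z_i,z_{i+1}]$, and we give it weight $s+1$. Then $\omega_\mu(V)>0$ implies $\mu(V)\ge1$, and (R1)--(R3) follow.

If $z_1=z_0$, take $d=0$ and $t=z_0$. Otherwise, since $z_{s+1}-z_0<B^s$, some $i\in[1,s]$ has $z_{i+1}-z_0<B(z_i-z_0)$. Choose $d$ with $B^d\le z_i-z_0<B^{d+1}$, and let $t$ be the largest multiple of $B^d$ with $t\le z_i$. Then $t>z_0$ and $z_{i+1}<t+B^{d+2}$.
\end{proof}

\begin{lemma}[Enlarging the domain]\label{lem:exp}
Let $\lambda\ge1$. If there is a $(c,C)$-rule for $[0,\lambda]$, then there is an $(8c\lambda,\,84C)$-rule for $[0,2^\lambda)$.
\end{lemma}

\begin{proof}
Reflect the given rule, so that (R1) holds with $\max V$ in place of $\min V$. Let $k=8c\lambda$.

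\step{The weights.} Cut a $k$-chain $Z$ into $2\lambda$ consecutive $4c$-chains, its \emph{pieces}. Two pieces have at most one point in common in their spans.
\begin{itemize}[nosep]
\item A flat piece gives weight $c$ to the singleton that consists of its middle point.
\item A piece that is not flat is discarded if the smallest block containing it also contains the first point $z_0$ of $Z$.
\item Every other piece has a derived chain $Y$. For every $V$, it gives weight $\omega_Y(V)$ to the block of height $\max V$ that contains its base.
\end{itemize}
Finally, multiply all weights by $8$.

\step{Condition (R1).} The span of a piece that is not flat contains the two middle points of its smallest block. Hence different such pieces have different smallest blocks, and at most $\lambda$ pieces are discarded. The total weight is therefore at least $8\lambda c=k$. A weighted singleton lies in the span of $Z$. Every other weighted block contains the base of a piece and lies in the smallest block of that piece, since $\max V$ is in the span of $Y$. So it does not contain $z_0$, and its left end is in the span of $Z$.

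\step{Condition (R3).} Suppose that a piece gives weight to a block $w$ of height $h\ge1$. Since $h$ is in the span of its derived chain, its base lies in one half of $w$, and its span leaves that half in the direction in which it points. So for each half and each direction there is at most one such piece. By (R3) for the given rule at the point $h$, each of them contributes at most $Cc$ before scaling. A singleton receives at most $2\lambda c$ before scaling. A point lies in $\lambda$ of the blocks of positive height, so the sum in (R3) is at most $8(4Cc\lambda+2\lambda c)\le6Ck$.

\step{Condition (R2).} We may assume that $\mu$ is supported on $[0,2^\lambda)$. If $\mu$ meets $Z$ inside $\{x\}$ and $j$ flat pieces have middle point $x$, then $\mu(x)\ge2cj$. Thus singletons contribute at most $4\|\mu\|$.

For the other blocks, consider the pieces that point right, and the shell forest of $\mu$ with threshold $c$. Suppose that $\mu$ meets $Z$ inside $w$, and that such a piece gives $w$ the weight $\omega_Y(V)$. Put $h=\max V$. By Lemma~\ref{lem:forest}(c), the base contains a net point $z$, and the masses on the path of $z$ meet $Y$ inside $V$. Let $\sigma$ be the branch that contains $(z,h)$, and let $\nu_\sigma$ give its masses by level. If $V$ lies within the levels of $\sigma$, then $\omega_Y(V)\le\omega_{\nu_\sigma}(V)$. Otherwise $V$ contains the lowest level of $\sigma$, and we use $\omega_Y(V)\le\omega^*(V)$.

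These bounds depend only on $(\sigma,V)$. That pair determines the node $(z,h)$, hence $w$ and the half of $w$ containing the base, and at most one piece of $Z$ uses this half. By (R2), (R3) and Lemma~\ref{lem:forest}, the bounds add up to at most
\[
\sum_\sigma\bigl(C\|\nu_\sigma\|+Cc\bigr)\le5C\|\mu\|.
\]
With both directions and the factor $8$, the total is at most $80C\|\mu\|+4\|\mu\|$.
\end{proof}

\section{Common witnesses}\label{sec:witness}

This section proves the main tool of the upper bound. The function $M_\mu$ below describes the witnesses of a machine, and $m_Z$ those of a job. It is essential that $m_Z$ depends only on $Z$, so that it is dominated by the witnesses of all eligible machines at once, however many there are.

\begin{theorem}[Common witnesses]\label{thm:witness}
Let $L\ge1$, and suppose that there is a $(k,C)$-rule for $[0,\lceil\log(L+1)\rceil]$. Then there are nonnegative functions $M_\mu$, one for every mass function $\mu$ on $[0,2^L)$, and $m_Z$, one for every strictly increasing $16k$-chain $Z$ in $[0,2^L)$, such that
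\begin{enumerate}[label=(\alph*),nosep]
\item $m_Z$ is supported on the span of $Z$, and $\|m_Z\|\ge k$;
\item $\|M_\mu\|\le54C\|\mu\|$;
\item $m_Z\le M_\mu$ pointwise whenever $\mu$ meets $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The function $m_Z$.} The chain $Z$ is not flat. We describe the case in which it points right; the other case is its mirror image. Its derived chain $Z'=(y_0,\dots,y_{4k})$ is a chain of levels in $[0,L]$. By Lemma~\ref{lem:derived}(a), every level $y$ in the span of $Z'$ determines a point $\tau(y)=\varphi_z(y)$ in the span of $Z$, the same for all $z$ in the base of $Z$.

If $Z'$ is flat, put weight $k$ on $\tau(y_{2k})$. Otherwise suppose that $Z'$ points right, that is, toward higher levels; again the other case is the mirror image. Let $Z''$ be its derived chain, a $k$-chain in the domain of the rule. For every $V$ with $\omega_{Z''}(V)>0$, put this weight on $\tau(\ell_V)$, where
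\[
\ell_V=\varphi_{y_{2k}}(\min V).
\]
By (R1) and Lemma~\ref{lem:derived}(a), $y_{2k}<\ell_V\le y_{4k}$. This proves (a).

\step{Segments.} Take the shell forest of $\mu$ with threshold $4k$. Along each branch, list the nodes, each repeated as often as its mass. Make the node at every $k$-th position a \emph{segment} by itself. The maximal subpaths that remain are also segments. By Lemma~\ref{lem:forest}, the number of segments is at most
\[
\frac{2\|\mu\|}{4k}+2\cdot\frac{3\|\mu\|}{k}\le\frac{7\|\mu\|}{k}.
\]
A vertical path of mass at least $k$ contains one of the chosen nodes or passes from one branch to another. In both cases it contains the top node of a segment and the bottom node of a segment.

\step{The function $M_\mu$.} Every segment places the amount $k$ on its top node. Now let $\sigma$ be a segment with levels $[a,e]$ and $a\ge1$. Let $\nu_\sigma(h)$ be the total mass of the nodes of $\sigma$ whose level lies in the $h$-shell of $a-1$. For every $V$ with $\min V\ge0$ and $\varphi_{a-1}(\min V)\in[a,e]$, place on the node of $\sigma$ at this level the amount
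\[
\omega^*(V)\ \text{ if }\delta(a-1,e)\in V,\qquad\omega_{\nu_\sigma}(V)\ \text{ otherwise}.
\]
By (R2) and (R3), these amounts add up to at most $C\|\nu_\sigma\|+Ck$. If $e<L$, also place the mirror-image amounts, using the left shells of $e+1$. The total over the forest is at most $7\|\mu\|+2(3C+7C)\|\mu\|\le27C\|\mu\|$.

Move the amounts on every node $(z,y)$ to the point $\varphi_z(y)$. Do the same with the left shell forest of $\mu$, and let $M_\mu$ be the sum. This proves (b).

\step{Domination.} Let $\mu$ meet $Z$, and assume that $Z$ points right. By Lemma~\ref{lem:forest}(c) with $w=[0,2^L)$, the base of $Z$ contains a net point whose path $P$ has masses that meet $Z'$. The amounts at level $y$ of $P$ are moved to $\tau(y)$. So it suffices to match every weight used in $m_Z$ with a separate amount on $P$ at the same level.

If $Z'$ is flat, the node of $P$ at level $y_{2k}$ has mass at least $2k$. It is a segment by itself and carries the amount $k$.

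Otherwise assume that $Z'$ points right, and fix $V$ with $\omega_{Z''}(V)>0$. Let $\sigma\subseteq P$ be the segment that contains level $\ell_V$, and let $[a,e]$ be its levels. The part of $P$ at levels $[y_k,y_{2k}]$ has mass at least $k$, so it contains the top node of a segment. Since $\ell_V>y_{2k}$, it follows that $y_k\le a-1<\ell_V$. We claim that
\[
\delta(a-1,y_{2k})<\min V .
\]
If $a-1\le y_{2k}$, then $a-1$ lies in the base of $Z'$, and the claim follows from Lemma~\ref{lem:derived}(a) and (R1). If $a-1>y_{2k}$, it follows from $a-1<\ell_V$ and the definition of $\ell_V$.

By \eqref{eq:same}, $a-1$ and $y_{2k}$ have the same shells with indices in $V$, and $\varphi_{a-1}(\min V)=\ell_V$. Hence $\sigma$ places an amount for $V$ at level $\ell_V$. If $\delta(a-1,e)\in V$, this amount is $\omega^*(V)\ge\omega_{Z''}(V)$. Otherwise $\delta(a-1,e)>\max V$, because $\ell_V\le e$ gives $\delta(a-1,e)\ge\min V$. Then all shells with indices in $V$ lie within $[a,e]$. By Lemma~\ref{lem:derived}(b), $\nu_\sigma$ meets $Z''$ inside $V$, so the amount is $\omega_{\nu_\sigma}(V)\ge\omega_{Z''}(V)$. Different intervals $V$ use different amounts, which proves (c).
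\end{proof}

\section{Proof of the upper-bound theorem}\label{sec:alg}

This section gives the algorithm. It does not compute witnesses, which enter only its analysis. Its one parameter is an integer capacity $\kappa$.

The algorithm cuts the window of each job into \emph{phases}, and chooses the machine of a phase only when it closes the phase. An open phase has a \emph{list} of machines. For a set $F$ of machines, let $g(F)$ be the number of open phases whose list is contained in $F$. A nonempty set $F$ is \emph{tight} if $g(F)=\kappa|F|$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm} \textsc{Phases}

Treat the times at which jobs arrive in increasing order. At each of them, declare the arriving jobs \emph{waiting}, and repeat the following \emph{round} while some job $j$ is waiting.
\begin{enumerate}[nosep]
\item Open a phase for $j$ with list $\Gamma(j)$. Job $j$ stops waiting.
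\item If there is a tight set, let $F$ be the union of all tight sets.
\begin{itemize}[nosep]
\item Assign the open phases whose list is contained in $F$ to machines on their lists, $\kappa$ to each machine, and close them. Their jobs become waiting, unless they have already departed.
\item \emph{Visit} every machine of $F$, that is, delete it from all lists.
\end{itemize}
\end{enumerate}
A phase stays open when its job departs. At the end, assign the open phases to machines on their lists, at most $\kappa$ to each machine. At every time step, once the rounds of that step are finished, each active job runs on the machine that is eventually assigned to its open phase.
\end{minipage}}
\end{center}

\begin{lemma}[Feasibility]\label{lem:feasible}
Every round can be carried out in polynomial time. If the algorithm stops, its schedule has load at most $\kappa$, and fewer migrations than there are rounds.
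\end{lemma}

\begin{proof}
We show that between rounds all lists are nonempty and $g(F)<\kappa|F|$ for every nonempty $F$. After Step~1 we then have $g(F)\le\kappa|F|$ for all $F$, so Hall's theorem provides the required assignments. The function $g$ is supermodular, so the union $F$ of the tight sets is tight. It is found by a maximum flow computation.

After Step~2, every remaining list is nonempty and disjoint from $F$. Let $F'$ be nonempty and disjoint from $F$. The set $F\cup F'$ was not tight, and $\kappa|F|$ of the phases that it contained have been closed. So fewer than $\kappa|F'|$ lists now lie in $F'$, which restores the invariant.

A phase that is assigned to a machine $i$ keeps $i$ on its list until it is closed. Hence all phases that are open at a given moment and are eventually assigned to $i$ are assigned together, at the next visit of $i$ or at the end. There are at most $\kappa$ of them. Finally, a job migrates only when it starts a new phase.
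\end{proof}

\begin{lemma}[The number of rounds]\label{lem:rounds}
Assume the hypothesis of Theorem~\ref{thm:witness}, and let $\kappa\ge2000C\alpha$. If the algorithm has performed $P\le2^L$ rounds, then $P\le34kn$.
\end{lemma}

\begin{proof}
Number the rounds $0,\dots,P-1$. For a machine $i$, let $\mu_i(t)=1$ if $i$ is visited in round $t$, and $\mu_i(t)=0$ otherwise. Every visit closes $\kappa$ phases, so $\sum_i\|\mu_i\|\le P/\kappa$.

\step{The chains of a job.} Suppose that job $j$ opens $a_j$ phases, in rounds $s_1<\dots<s_{a_j}$. When a phase is closed, all machines left on its list are visited. Therefore every $i\in\Gamma(j)$ is visited in $[s_r,s_{r+1})$ for each $r<a_j$. Cut the sequence into $\lfloor a_j/(16k+1)\rfloor$ consecutive $16k$-chains with disjoint spans, ignoring the remainder. Each of them is met by $\mu_i$ for every $i\in\Gamma(j)$.

Let $m_j$ be the sum of the functions $m_Z$ of these chains. Since their spans are disjoint, Theorem~\ref{thm:witness} gives
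\[
m_j\le M_{\mu_i}\quad(i\in\Gamma(j)),\qquad\|m_j\|\ge k\lfloor a_j/(16k+1)\rfloor .
\]

\step{One witness.} Fix a round $t$. Every job with $m_j(t)>0$ is active at the time step to which round $t$ belongs. These jobs can be assigned to eligible machines with at most $\alpha$ on each, so
\[
\sum_jm_j(t)\le\alpha\sum_iM_{\mu_i}(t).
\]

\step{Counting.} Summing over $t$ gives $k\sum_j\lfloor a_j/(16k+1)\rfloor\le54C\alpha P/\kappa$. Hence
\[
P=\sum_ja_j\le17k\Bigl(n+\frac{54C\alpha P}{k\kappa}\Bigr)\le17kn+\frac P2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L=2\lceil\log n\rceil+c_0$ for a large constant $c_0$. Let $\lambda$ be the least integer with $2^\lambda>\lceil\log(L+1)\rceil$, so that $\lambda=\Lambda+O(1)$. We need a rule for $[0,2^\lambda)$.

For (a), put $\lambda'=\lceil\log(\lambda+1)\rceil$. Lemma~\ref{lem:direct}(a) gives a $(2\lambda'+2,2)$-rule for $[0,\lambda']$. Lemma~\ref{lem:exp} turns it into an $(O(\lambda'^2),O(1))$-rule for $[0,\lambda]$. A second application gives a rule for $[0,2^\lambda)$ with $k=O(\Lambda\log^2\Lambda)$ and $C=O(1)$.

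For (b), use Lemma~\ref{lem:direct}(b) with $B=\lceil\Delta^{1/6}\rceil$ and $s=\lceil\lambda/\log B\rceil$. Then $k=O(1+\Lambda/\log\Delta)$ and $C=O(\Lambda^2\Delta^{1/3})=O(\Delta)$.

In both cases $k=O(L)$, with a constant independent of $c_0$, so $34kn<2^L$ if $c_0$ is large enough. Compute $\alpha$ by bipartite matching, and run \textsc{Phases} with $\kappa=\lceil2000C\alpha\rceil$. By Lemma~\ref{lem:rounds} it cannot perform $2^L$ rounds, and therefore it stops after at most $34kn$ rounds. Lemma~\ref{lem:feasible} completes the proof.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. Here a \emph{visit} is any chosen pair of a machine and a time step. Visits are not part of the instance; they serve as a certificate.

\begin{lemma}[Visits force migrations]\label{lem:certificate}
Consider an instance with $n_0$ jobs and a set of $q$ visits. Suppose that the window of every job contains $b$ disjoint intervals, each of which contains a visit of every eligible machine of the job. Then every schedule of load at most $\Delta$ makes at least $bn_0-\Delta q$ migrations. The same holds in expectation for a random schedule whose expected load is at most $\Delta$.
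\end{lemma}

\begin{proof}
In each of its $b$ intervals, a job either migrates or stays on one machine. In the second case it is on that machine at one of its visits. So the number of migrations, plus the sum over all visits of the number of jobs present, is at least $bn_0$.
\end{proof}

\begin{definition}[The stem-and-branch instance]\label{def:instance}
Let $b,\Delta\ge1$ be integers, and put $K=4b+2$ and $R=28\Delta$.
\begin{enumerate}
\item \emph{Scales.} The \emph{scale tree} is the complete $R$-ary tree of height $K$. Its nodes are numbered $1,\dots,N$ in postorder. A leaf is written $u=(u_1,\dots,u_K)\in\mathbb Z_R^K$, in such a way that its ancestor of height $j$ is specified by $u_{j+1},\dots,u_K$. Let $e_j(u)$ be the number of this ancestor, so that $1\le e_0(u)<\dots<e_K(u)=N$. Put $W=2^N$.

\item \emph{Time.} The time steps are the nodes of the complete $2W$-ary tree of depth $3W$, in preorder. A leaf $\pi$ of this tree is a sequence of $3W$ choices of a child, and $\pi[x]$ is its ancestor at depth $x$. The \emph{slot} $(\pi,x)$ is the interval of steps $t$ with $\pi[x-1]<t\le\pi[x]$. It lies in the subtree of $\pi[x-1]$.

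\item \emph{Machines.} A \emph{server} is a triple $(\pi,c,v)$, where $\pi$ is a leaf of the time tree, $1\le c\le2W$, and $v$ is a leaf of the scale tree. A \emph{machine} is a set of $2W$ servers that have the same $c$ and $v$, and whose leaves $\pi$ differ only in their $(c+1)$-st choice.

\item \emph{Visits.} A machine is visited at the steps $\pi[1],\dots,\pi[c]$, which are common to its servers and form its \emph{stem}. For each of its servers $(\pi,c,v)$, it is also visited at the $K$ steps $\pi[c+2^{e_j(v)-1}]$, $j=1,\dots,K$.

\item \emph{Jobs.} There is a job $(\pi,p,u,a)$ for every leaf $\pi$ of the time tree, every $1\le p\le W$, every leaf $u$ of the scale tree and every $a\in\mathbb Z_R$. Put $x_j=p+2^{e_j(u)}$. For $1\le j\le K-2$, \emph{stage} $j$ of the job is the union of the slots $(\pi,x)$ with $x_{j-1}<x\le x_j$. The window of the job is the union of its $4b$ stages.

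\item \emph{Eligibility.} For $1\le i\le K-2$, the \emph{$i$-th server} of this job is $(\pi,c,v)$, where
\[
c=p+2^{e_{i-1}(u)-1},\qquad v_{i+1}=a,\qquad v_{i+2}=u_{i+2}+1,
\]
and $v$ agrees with $u$ in all other coordinates. The job is eligible exactly on the machines of its $K-2$ servers.
\end{enumerate}
\end{definition}

\begin{lemma}[Load one with migration]\label{lem:one}
Running every job during stage $i$ on the machine of its $i$-th server gives a schedule of load $1$.
\end{lemma}

\begin{proof}
Fix a machine, with parameters $c$ and $v$, and a step $t$. Suppose that at step $t$ it runs the job $(\pi,p,u,a)$, in stage $i$ and in slot $(\pi,x)$. We recover the job from the machine and $t$. Writing $e_j$ for $e_j(u)$, we have
\begin{equation}\label{eq:distance}
1\le2^{e_{i-1}-1}<x-c\le2^{e_i}.
\end{equation}

\step{The server and the slot.} By \eqref{eq:distance}, $x-1\ge c+1$, so $t$ lies in the subtree of $\pi[c+1]$. Thus $t$ determines the $(c+1)$-st choice of $\pi$, and the machine determines all other choices. The slots of $\pi$ are disjoint, so $x$ is determined as well.

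\step{The stage.} Let $y$ be the node of the scale tree with number $\lceil\log(x-c)\rceil$. By \eqref{eq:distance}, this number lies in $[e_{i-1},e_i]$. A subtree is numbered consecutively in postorder, so $y$ lies in the subtree of the ancestor of $u$ of height $i$. The leaf $v$ has the same ancestor of height $i+2$ as $u$, but a different ancestor of height $i+1$. Hence the lowest common ancestor of $y$ and $v$ has height $i+2$. This determines $i$.

\step{The job.} Now $y$ determines $u_{i+1},\dots,u_K$. The leaf $v$ determines $u_1,\dots,u_i$ and $a$. Finally, $c$ determines $p$.
\end{proof}

\begin{lemma}[Visits in the stages]\label{lem:stages}
The machine of the $i$-th server of a job is visited in every stage $j$ of this job with $|j-i|\ge2$.
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def:instance}, and write $e_j$ for $e_j(u)$. If $j\le i-2$, then $x_j=p+2^{e_j}\le p+2^{e_{i-1}-1}=c$. So the last step $\pi[x_j]$ of stage $j$ lies on the stem.

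If $j\ge i+2$, then $u$ and $v$ have the same ancestor of height $j$, and the machine is visited at $\pi[x]$ for
\[
x=c+2^{e_j-1}=p+2^{e_{i-1}-1}+2^{e_j-1}.
\]
Since $e_{j-1}\le e_j-1$ and $e_{i-1}<e_j$, we have $x_{j-1}<x\le x_j$. Thus $\pi[x]$ lies in stage $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Migrations.} The instance has $n_0=(2W)^{3W}WR^{K+1}$ jobs and $2n_0/R$ servers, hence fewer machines than jobs. By Lemma~\ref{lem:one}, $\alpha=1$. A machine has $2W$ servers and at most $2W+2WK$ visits. So the number of visits satisfies
\[
q\le\frac{2(K+1)n_0}{R}\le\frac{14bn_0}{28\Delta}=\frac{bn_0}{2\Delta}.
\]
By Lemma~\ref{lem:stages}, any four consecutive stages of a job contain a visit of each of its machines. Lemma~\ref{lem:certificate} shows that every schedule of load at most $\Delta$ makes at least $bn_0/2$ migrations.

\step{Size.} We have $R^K\le N\le2R^K$, and
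\[
\log n_0=3\cdot2^N(N+1)+N+(K+1)\log R\le2^{3N}.
\]
Hence $\log\log\log n_0\le K\log R+3\le33b\log(2\Delta)$. Take $\gamma=1/132$ and $b=\lfloor\Lambda/(33\log(2\Delta))\rfloor$. Then $b\ge1$, $n_0\le n$ and $b/2\ge\gamma\Lambda/\log(2\Delta)$. Every job has at most $4b$ eligible machines.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:online} and~\ref{cor:tradeoff}]
Present the instance of Theorem~\ref{thm:lower} online, with the departures of each step before its arrivals. The optimum load never exceeds $1$, so a $\Delta$-competitive algorithm has expected load at most $\Delta$. Lemma~\ref{lem:certificate} covers random schedules, so its expected amortized recourse is at least $\gamma\Lambda/\log(2\Delta)$, unless $\log(2\Delta)>\gamma\Lambda$. For constant $\Delta$, the recourse is $\Omega(\Lambda)$. For constant recourse, we get $\log(2\Delta)=\Omega(\Lambda)$, that is, $\Delta=(\log\log n)^{\Omega(1)}$.

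Corollary~\ref{cor:tradeoff} combines Theorems~\ref{thm:upper} and~\ref{thm:lower}. Taking disjoint copies of the instance brings its number of jobs above $n/2$ without changing the bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once jobs may depart, a constant number of migrations per job does not suffice to stay within a constant factor of the optimum load. Offline, the number needed is $(\log\log\log n)^{1+o(1)}$. For larger loads, we determined the trade-off up to constant factors.

The main remaining question is whether an online algorithm can match the lower bound. Algorithm \textsc{Phases} already decides online \emph{when} each job migrates. It uses knowledge of the future only to decide \emph{where}, since the machine of a phase is chosen at the end of the phase.

Two smaller questions remain in the offline setting. For constant $\Delta$, our bounds differ by a factor $O(\log^2\Lambda)$. Moreover, the jobs in our instances have about $\Lambda$ eligible machines, and we do not know how the number of migrations depends on the number of eligible machines between $2$ and $\Lambda$.

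\end{document}
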